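\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem*{THEOREM}{Main Theorem}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\HH}{\mathscr H}
\newcommand{\Parts}{\mathscr P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bgamma}{{\boldsymbol\gamma}}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
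\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\iInd}{\mathop{i\text{-}\mathrm{Ind}}}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Shape}{Shape}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Inducing graded Specht modules by counting ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20C30, 05E10}
\keywords{Cyclotomic quiver Hecke algebras, Specht modules, cellular
algebras, branching rules}

\begin{abstract}
Hu and Mathas proved that an induced graded Specht module of a cyclotomic
quiver Hecke algebra of type~$A$ is filtered by shifts of graded Specht
modules, as conjectured by Brundan, Kleshchev and Wang. We give a short proof
of this theorem, in which the filtration is obtained from the graded cellular
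basis by sliding dots past one crossing and then comparing ranks.
\end{abstract}

\maketitle

\section{Introduction}

Brundan and Kleshchev~\cite{BK} graded the cyclotomic Hecke algebras of type
$G(\ell,1,n)$ by identifying them with cyclotomic quotients of the quiver
Hecke algebras of Khovanov and Lauda~\cite{KL} and Rouquier~\cite{Rou}.
Together with Wang~\cite{BKW}, they then graded the Specht modules, described
their restrictions, and conjectured a matching branching rule for induction.
The conjecture was settled by Hu and Mathas~\cite{HM:Ind}. The purpose of this
paper is to give a simpler proof of their theorem.

To state it, fix $e\in\{0,2,3,4,\dots\}$, put $I=\Z/e\Z$, and fix
$\kappa_1,\dots,\kappa_\ell\in I$. Let $\HH_n$ be the cyclotomic quiver Hecke
algebra, over a ring~$R$, of dominant weight
$\Lambda=\Lambda_{\kappa_1}+\dots+\Lambda_{\kappa_\ell}$. Each multipartition
$\bmu$ of~$n$ labels a graded Specht module $S^\bmu$ for $\HH_n$, and
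induction from $\HH_n$ to $\HH_{n+1}$ is the direct sum of functors $\iInd$,
for $i\in I$. These objects, and the integers $d_A(\bmu)$, are defined in
Section~2.

\begin{THEOREM}
Let $R$ be an integral domain, and assume that $e$ is zero, prime, or
invertible in~$R$. Let $\bmu$ be a multipartition of~$n$ and let $i\in I$.
List the addable $i$-nodes $A_1,\dots,A_z$ of~$\bmu$ from top to bottom and
put $\balpha_j=\bmu+A_j$, so that
$\balpha_1\triangleright\dots\triangleright\balpha_z$. Then there are graded
$\HH_{n+1}$-submodules
\[0=M_0\subset M_1\subset\dots\subset M_z=\iInd S^\bmu\]
with $M_j/M_{j-1}\cong S^{\balpha_j}\langle d_{A_j}(\bmu)\rangle$ for
$1\le j\le z$.
\end{THEOREM}

Ungraded versions of this result are due to Ryom-Hansen~\cite{RH}, in level
one, and to Mathas~\cite{M:Ind}, who used Specht filtrations of permutation
modules. The proof in~\cite{HM:Ind} adapts Ryom-Hansen's construction. It
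realizes $S^\bmu$ as a right ideal by means of two dual cellular bases, and
it depends on a vanishing criterion for products of elements of these bases.
The criterion is proved by lifting to a semisimple Hecke algebra and showing
that the seminormal, standard and homogeneous bases are triangularly related
in the strong dominance order. Evseev and Mathas~\cite{EM} later obtained the
filtration in types $A$ and~$C$, over arbitrary rings, from their theory of
content systems, graded deformations and seminormal forms.

The proof below uses no deformation, seminormal form, dual basis or Garnir
relation. It quotes two results, both of which are also taken as known
in~\cite{HM:Ind}: the graded cellular basis theorem, which defines the
modules~$S^\bmu$, and the freeness of $\HH_{n+1}$ over $\HH_n$. Up to shift,
$S^\bmu$ is a quotient $N_\bmu/J_\bmu$ of two right ideals of~$\HH_n$ that are
spanned by cellular basis elements. A short calculation puts certain cellular
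basis elements of $\HH_{n+1}$ inside $N_\bmu\HH_{n+1}$ and $J_\bmu\HH_{n+1}$.
By freeness there is no room for anything else. So $\Ind S^\bmu$ has a basis
taken from the cellular basis of $\HH_{n+1}$, and the filtration can be read
off.

The calculation, Proposition~\ref{P:key}(a), is a graded substitute for a
known identity between the Murphy generators of the Hecke algebras of the
symmetric groups. That identity appears in Enyang and Goodman's work on
branching factors~\cite{EG} and in~\cite[\S2]{GKT}, and it is axiom~(D6) of
Bowman, Enyang and Goodman~\cite{BEG}. In our setting it holds modulo a cell
ideal. Controlling cell ideals by adding one strand at a time is an idea
found in the work of Li~\cite{Li} and of Bowman, Cox, Hazi and
Michailidis~\cite{BCHM}, and a dimension count also plays a part
in~\cite{HM:Ind}. Our contribution is the observation that this one
congruence and a count are enough.

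Section~2 fixes notation, states the two quoted theorems and records two
facts about multipartitions. Section~3 proves the Main Theorem and deduces the
graded restriction rule from the same argument.

\section{Cyclotomic quiver Hecke algebras and graded Specht modules}

Throughout, $R$ satisfies the hypothesis of the Main Theorem. Modules are
right modules unless we say otherwise, and $M\langle d\rangle$ denotes the
graded module $M$ with all degrees raised by~$d$.

\subsection{Cyclotomic quiver Hecke algebras}
Let $s_r=(r,r+1)\in\Sym_n$. For $i\in I$ put
$\Lambda(i)=\#\{l\mid\kappa_l=i\}$ and $Q_{ii}=0$, and for $i\ne j$ put
$Q_{ij}(u,v)=(v-u)^{\delta_{j,i+1}}(u-v)^{\delta_{j,i-1}}$.

\begin{Defn}
The \textbf{cyclotomic quiver Hecke algebra} $\HH_n=\HH_n^R$ is generated
over~$R$ by orthogonal idempotents $e(\bi)$, for $\bi\in I^n$, with sum~$1$,
and elements $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$. The relations are
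\begin{gather*}
y_1^{\Lambda(i_1)}e(\bi)=0,\quad y_re(\bi)=e(\bi)y_r,\quad y_ry_s=y_sy_r,
  \quad\psi_re(\bi)=e(s_r\bi)\psi_r,\\
\psi_ry_s=y_s\psi_r\ \text{ if }s\ne r,r+1,\qquad
  \psi_r\psi_s=\psi_s\psi_r\ \text{ if }|r-s|>1,\\
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=\delta_{i_ri_{r+1}}e(\bi)
  =(y_{r+1}\psi_r-\psi_ry_r)e(\bi),\\
\psi_r^2e(\bi)=Q(y_r,y_{r+1})e(\bi),\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)
  =\delta_{i_ri_{r+2}}
   \frac{Q(y_r,y_{r+1})-Q(y_{r+2},y_{r+1})}{y_{r+2}-y_r}\,e(\bi),
\end{gather*}
where $Q=Q_{i_ri_{r+1}}$. The grading is given by $\deg e(\bi)=0$ and
$\deg y_r=2$, with $\deg\psi_re(\bi)$ equal to $-2$ if $i_r=i_{r+1}$ and to
the degree of the polynomial~$Q$ otherwise.
\end{Defn}

As usual, $\HH_0=R$, and when $e=0$ only finitely many $e(\bi)$ are non-zero.
We shall not calculate with the last two relations. Let $\star$ be the
anti-involution of $\HH_n$ that fixes the generators.

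For $j\in I$ let $\eps_r(j)$ be the sum of the $e(\bi)$ with $i_r=j$. There is
a graded homomorphism $\HH_n\to\HH_{n+1}$ that sends $y_r$, $\psi_r$ and
$\eps_r(j)$ to the elements of the same names. We omit it from the notation.
The relations show that
\begin{equation}\label{E:commute}
\begin{aligned}
&y_{n+1}\text{ and }\eps_{n+1}(j)\text{ commute with }\HH_n,\\
&\psi_n,\ y_n\text{ and }\eps_n(j)\text{ commute with }\HH_{n-1}.
\end{aligned}
\end{equation}
They also give $\psi_n\eps_{n+1}(j)=\eps_n(j)\psi_n$ and, by induction on
$d\ge0$,
\begin{equation}\label{E:slide}
\psi_n\,y_{n+1}^d\eps_{n+1}(j)=y_n^d\eps_n(j)\,\psi_n
  +\sum_{p+q=d-1}y_n^p\eps_n(j)\,y_{n+1}^q\eps_{n+1}(j),
\end{equation}
where $p,q\ge0$. For a graded $\HH_n$-module $M$ set
\[\Ind M=M\otimes_{\HH_n}\HH_{n+1}\quad\text{and}\quad
  \iInd M=M\otimes_{\HH_n}\eps_{n+1}(i)\HH_{n+1}.\]

The \textbf{quantum characteristic} of a non-zero element $\xi$ of a field is
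the least $k>0$ with $1+\xi+\dots+\xi^{k-1}=0$, or is $0$ if there is no
such~$k$. Here is the first of the two results that we quote.

\begin{Theorem}[Ariki--Koike, Brundan--Kleshchev]\label{T:free}
Let $K$ be a field containing an element of quantum characteristic~$e$. Then
$\HH^K_{n+1}$ is a free left $\HH^K_n$-module of rank $\ell(n+1)$.
\end{Theorem}

For cyclotomic Hecke algebras this follows from the Ariki--Koike basis
theorem~\cite[Theorem~3.10]{AK}, or from~\cite[\S\S7.5--7.6]{Kl} in the
degenerate case. The isomorphisms of~\cite{BK} transfer it to $\HH_n^K$,
because the formulas that define them commute with the maps from rank~$n$ to
rank~$n+1$.

Every residue field $R/\fm$ has an extension $K$ as in Theorem~\ref{T:free}.
If $e=0$, adjoin an indeterminate. If $e>0$ is the characteristic of $R/\fm$,
take $\xi=1$. Otherwise the hypothesis on~$R$ makes $e$ non-zero in $R/\fm$,
and we adjoin a primitive $e$th root of unity.

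\subsection{Multipartitions and tableaux}
Let $\Parts_n$ be the set of \textbf{multipartitions}
$\blam=(\lambda^{(1)},\dots,\lambda^{(\ell)})$ of~$n$. We identify $\blam$
with its set of \textbf{nodes} $(r,c,l)$, where $1\le c\le\lambda^{(l)}_r$.
The \textbf{residue} of $A=(r,c,l)$ is $\res A=\kappa_l+c-r\in I$, and $A$ is
an \textbf{$i$-node} if $\res A=i$. Row~$r$ of component~$l$ is
\textbf{above} row~$r'$ of component~$l'$ if $l<l'$, or if $l=l'$ and $r<r'$.
Nodes are above or below each other according to their rows. The
\textbf{last node} of a non-empty multipartition is the rightmost node in its
lowest non-empty row. We write $\blam+A$ and $\blam-B$ for the
multipartitions obtained by adding an addable node~$A$ and by removing a
removable node~$B$. If $A$ is an addable or removable $i$-node of~$\blam$
then
\begin{align*}
d_A(\blam)={}&\#\{\text{addable $i$-nodes of $\blam$ strictly below }A\}\\
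 &-\#\{\text{removable $i$-nodes of $\blam$ strictly below }A\}.
\end{align*}

For $\blam,\bmu\in\Parts_n$, the \textbf{dominance} relation
$\blam\trianglerighteq\bmu$ means that, for every row, $\blam$ has at least as
many nodes in or above that row as $\bmu$ has. We mostly use the
\textbf{lexicographic order}: $\blam>\bmu$ if $\blam$ is the longer of the two
in the highest row where they differ. This is a total order that refines
dominance. Observe that $\blam+A>\blam+A'$ if and only if $A$ is above~$A'$.

\begin{Lemma}\label{L:lex}
Suppose that $\bmu\in\Parts_n$ has last node $B$, and that
$\brho\in\Parts_{n-1}$ satisfies $\brho>\bmu-B$. Then $\brho+C>\bmu$ for every
addable node $C$ of~$\brho$.
\end{Lemma}

\begin{proof}
In the highest row where $\brho$ and $\bmu-B$ differ, $\brho$ is longer. They
have the same size, so $\bmu-B$ is longer in some lower row. Hence the first
of these rows is strictly above~$B$. So $\brho$ is longer than $\bmu$ in that
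row and agrees with $\bmu$ above it. Adding $C$ shortens no row, so
$\brho+C>\bmu$.
\end{proof}

Let $\Std(\blam)$ be the set of \textbf{standard tableaux} of shape~$\blam$,
that is, of fillings of $\blam$ by $1,\dots,n$ that increase along the rows
and down the columns of each component. Put $f^\blam=\#\Std(\blam)$. If
$\ft\in\Std(\blam)$ and $A$ is addable, let $\ft+A$ be the standard tableau
obtained by writing $n+1$ in~$A$. Degrees are defined by
\begin{equation}\label{E:deg}
\deg\emptyset=0,\qquad\deg(\ft+A)=\deg\ft+d_A(\blam).
\end{equation}

The next identity is well known; see~\cite{St}. We include the proof.

\begin{Lemma}\label{L:count}
If $\blam\in\Parts_n$ then $\sum_Af^{\blam+A}=\ell(n+1)f^\blam$, where $A$
runs over the addable nodes of~$\blam$.
\end{Lemma}

\begin{proof}
A multipartition other than $\blam$ can be reached from $\blam$ by adding a
node and then removing one exactly when it can be reached by removing a node
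and then adding one. In each case the route is unique. Moreover, $\blam$ has
$\ell$ more addable nodes than removable nodes. Since
$f^\bnu=\sum_Bf^{\bnu-B}$ for non-empty $\bnu$, induction on~$n$ gives
\begin{align*}
\sum_Af^{\blam+A}=\sum_A\sum_Bf^{(\blam+A)-B}
  &=\ell f^\blam+\sum_B\sum_Af^{(\blam-B)+A}\\
  &=\ell f^\blam+\ell n\sum_Bf^{\blam-B}=\ell(n+1)f^\blam.\qedhere
\end{align*}
\end{proof}

\subsection{Graded Specht modules}
Let $B_1,\dots,B_n$ be the nodes of $\blam\in\Parts_n$, read from left to
right along the rows, starting at the top. Let $\ft^\blam$ be the tableau with
$k$ in~$B_k$. The element called $e_\blam y_\blam$ in~\cite{HM:Cell} is
\[m_\blam=e(\res B_1,\dots,\res B_n)\,y_1^{d_1}\cdots y_n^{d_n},
  \qquad d_k=d_{B_k}(\{B_1,\dots,B_k\}).\]
If $B=(r,c,l)$ is the last node of a multipartition, then there are no
removable nodes below~$B$, and the addable nodes below~$B$ are $(r+1,1,l)$ and
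the $(1,1,l')$ with $l'>l$. So $d_k$ depends only on the node~$B_k$, and we
denote it by $\delta(B_k)$. Put $\theta_k(B)=y_k^{\delta(B)}\eps_k(\res B)$.
Then
\begin{equation}\label{E:m}
m_\blam=m_{\blam-B}\,\theta_n(B),\qquad
  \text{where $B$ is the last node of }\blam.
\end{equation}

The group $\Sym_n$ acts from the right on the entries of tableaux. For
$\ft\in\Std(\blam)$ define $d(\ft)\in\Sym_n$ by $\ft=\ft^\blam d(\ft)$, choose
a reduced expression $d(\ft)=s_{r_1}\cdots s_{r_k}$, and put
$\psi_{d(\ft)}=\psi_{r_1}\cdots\psi_{r_k}$. For $\fs,\ft\in\Std(\blam)$ set
$\psi_{\fs\ft}=\psi_{d(\fs)}^\star m_\blam\psi_{d(\ft)}$. The second result
that we quote holds for any choice of the reduced expressions.

\begin{Theorem}[{Hu--Mathas~\cite[Main Theorem]{HM:Cell}}]\label{T:basis}
The elements $\psi_{\fs\ft}$, for $\blam\in\Parts_n$ and
$\fs,\ft\in\Std(\blam)$, form a graded cellular basis of $\HH_n$. That is,
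they form an $R$-basis, $\deg\psi_{\fs\ft}=\deg\fs+\deg\ft$,
$\psi_{\fs\ft}^\star=\psi_{\ft\fs}$, and for $h\in\HH_n$ there are scalars
$r_{\ft\fv}(h)$, independent of~$\fs$, such that
\begin{equation}\label{E:cell}
\psi_{\fs\ft}h-\sum_{\fv\in\Std(\blam)}r_{\ft\fv}(h)\psi_{\fs\fv}
  \in\HH_n^{\triangleright\blam}.
\end{equation}
Here $\HH_n^{\triangleright\blam}$ is the span of the basis elements whose
shape strictly dominates~$\blam$.
\end{Theorem}

The \textbf{graded Specht module} $S^\blam$ has an $R$-basis
$\{\psi_\ft\mid\ft\in\Std(\blam)\}$, with $\deg\psi_\ft=\deg\ft$ and
$\psi_\ft h=\sum_\fv r_{\ft\fv}(h)\psi_\fv$. Up to isomorphism it does not
depend on the reduced expressions. Indeed, $\HH_n^{\triangleright\blam}$ is
the ideal generated by the $m_\bnu$ with $\bnu\triangleright\blam$, and
$S^\blam\langle\deg\ft^\blam\rangle$ is isomorphic to the submodule of
$\HH_n/\HH_n^{\triangleright\blam}$ generated by~$m_\blam$.

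We choose the reduced expressions recursively. Let $\fu\in\Std(\blam)$, let
$A$ be an addable node of~$\blam$, and let $a$ be the entry of
$\ft^{\blam+A}$ in~$A$. Then $d(\fu+A)=s_as_{a+1}\cdots s_n\,d(\fu)$. The
lengths add, because $s_a\cdots s_n$ is the shortest element of its coset
$s_a\cdots s_n\Sym_n$. We may therefore take
$\psi_{d(\fu+A)}=\psi_a\cdots\psi_n\psi_{d(\fu)}$. With this choice,
\begin{equation}\label{E:factor}
\psi_{\fu+A,\,\ft}=\psi_{d(\fu)}^\star\,x_{\blam,A}\,\psi_{d(\ft)},
  \qquad\text{where}\quad x_{\blam,A}=\psi_n\cdots\psi_a\,m_{\blam+A},
\end{equation}
for all $\ft\in\Std(\blam+A)$. The product $\psi_n\cdots\psi_a$ is empty when
$a=n+1$.

For a set $\cS$ of standard tableaux with $n$ entries, let $\HH_n[\cS]$ be the
span of the basis elements $\psi_{\fs\ft}$ with $\fs\in\cS$. For
$\bmu\in\Parts_n$ define
\[\cJ_\bmu=\bigcup_{\blam>\bmu}\Std(\blam),\quad
  \cN_\bmu=\cJ_\bmu\cup\{\ft^\bmu\},\quad
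  J_\bmu=\HH_n[\cJ_\bmu],\quad N_\bmu=\HH_n[\cN_\bmu].\]
Since $>$ refines dominance, Theorem~\ref{T:basis} shows that $J_\bmu$ is a
graded two-sided ideal and that
\begin{equation}\label{E:Specht}
N_\bmu=m_\bmu\HH_n+J_\bmu,\qquad
  N_\bmu/J_\bmu\cong S^\bmu\langle\deg\ft^\bmu\rangle.
\end{equation}
Note also that $N_\blam\subseteq J_\bmu$ whenever $\blam>\bmu$.

\section{Graded induction}

\subsection{Inducing right ideals}
For a set $\cS$ of standard tableaux with $n$ entries, let $\cS^+$ be the set
of all standard tableaux $\fu+A$ with $\fu\in\cS$. The first lemma turns an
inclusion into an equality.

\begin{Lemma}\label{L:rank}
Suppose that $N=\HH_n[\cS]$ is a right ideal of $\HH_n$ and that
$X=\HH_{n+1}[\cS^+]$ is contained in $N\HH_{n+1}$. Then the multiplication map
$\pi\colon N\otimes_{\HH_n}\HH_{n+1}\to\HH_{n+1}$ is injective, and its image
is~$X$.
\end{Lemma}

\begin{proof}
Put $M=N\otimes_{\HH_n}\HH_{n+1}$. As $X$ is $R$-free and lies in $\pi(M)$,
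there is an $R$-linear map $\sigma\colon X\to M$ with $\pi\sigma(x)=x$ for all
$x\in X$. As $X$ is spanned by part of a basis of $\HH_{n+1}$, the map
$\sigma$ has a left inverse. So $M=\sigma(X)\oplus C$, where $\sigma(X)\cong X$
and $C$ is a finitely generated $R$-module. We must show that $C=0$.

Let $\fm$ be a maximal ideal of~$R$ and choose $K\supseteq R/\fm$ as in
Theorem~\ref{T:free}. By that theorem,
\[M\otimes_RK\cong(N\otimes_RK)\otimes_{\HH_n^K}\HH_{n+1}^K\]
has dimension $\ell(n+1)\rank N$. On the other hand, Lemma~\ref{L:count} gives
\[\rank X=\sum_{\fu\in\cS}\sum_Af^{\Shape(\fu)+A}
  =\ell(n+1)\sum_{\fu\in\cS}f^{\Shape(\fu)}=\ell(n+1)\rank N.\]
Hence $C\otimes_RK=0$, so $C=\fm C$. This holds for every~$\fm$, so $C=0$ by
Nakayama's lemma.
\end{proof}

We now come to the main step.

\begin{Prop}\label{P:key}
Suppose that $\bmu\in\Parts_n$.
\begin{enumerate}
\item[(a)] If $A$ is an addable node of $\bmu$ then
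$x_{\bmu,A}\in N_\bmu\HH_{n+1}$.
\item[(b)] Multiplication gives isomorphisms
\begin{align*}
J_\bmu\otimes_{\HH_n}\HH_{n+1}&\cong J_\bmu\HH_{n+1}=\HH_{n+1}[\cJ_\bmu^+],\\
N_\bmu\otimes_{\HH_n}\HH_{n+1}&\cong N_\bmu\HH_{n+1}=\HH_{n+1}[\cN_\bmu^+].
\end{align*}
\end{enumerate}
\end{Prop}

\begin{proof}
We use induction on~$n$, proving first (a) for all $\bmu\in\Parts_n$ and
then~(b).

(a) If $A$ is the last node of $\bmu+A$ then
$x_{\bmu,A}=m_{\bmu+A}=m_\bmu\theta_{n+1}(A)$ by~\eqref{E:m}, and we are done.
This covers the case $n=0$.

Otherwise $\bmu$ and $\bmu+A$ have the same last node~$B$, and $A$ is strictly
above~$B$. Put $\bnu=\bmu-B$ and $\bgamma=\bnu+A$, and write
$x=x_{\bnu,A}\in\HH_n$. We need two facts about~$x$. First, $\bgamma>\bmu$ and
$x\in\HH_nm_\bgamma$, so
\begin{equation}\label{E:first}
x\in J_\bmu.
\end{equation}
Secondly, $x\in N_\bnu\HH_n=m_\bnu\HH_n+J_\bnu\HH_n$ by (a) for $n-1$. By (b)
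for $n-1$ we have $J_\bnu\HH_n=\HH_n[\cJ_\bnu^+]$, and this lies in $J_\bmu$
by Lemma~\ref{L:lex}. Thus
\begin{equation}\label{E:second}
x\in m_\bnu\HH_n+J_\bnu\HH_n\quad\text{and}\quad J_\bnu\HH_n\subseteq J_\bmu.
\end{equation}

The node $A$ holds the same entry in $\ft^{\bmu+A}$ and in $\ft^\bgamma$, and
$m_{\bmu+A}=m_\bgamma\theta_{n+1}(B)$. Hence, with $j=\res B$, equations
\eqref{E:commute} and~\eqref{E:slide} give
\[x_{\bmu,A}=\psi_n\theta_{n+1}(B)\,x
  =\theta_n(B)\psi_n\,x
  +\sum_{p+q=\delta(B)-1}y_n^p\eps_n(j)\,x\,y_{n+1}^q\eps_{n+1}(j).\]
The sum lies in $J_\bmu\HH_{n+1}$ by~\eqref{E:first}. For the remaining term,
note that $\theta_n(B)\psi_n$ commutes with $\HH_{n-1}$, which contains
$m_\bnu$ and $J_\bnu$. So \eqref{E:second} and~\eqref{E:m} give
\[\theta_n(B)\psi_n\,x\in m_\bnu\theta_n(B)\HH_{n+1}+J_\bnu\HH_{n+1}
  \subseteq m_\bmu\HH_{n+1}+J_\bmu\HH_{n+1}=N_\bmu\HH_{n+1}.\]

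(b) Let $\cS$ be $\cJ_\bmu$ or $\cN_\bmu$, and put $N=\HH_n[\cS]$. Suppose
that $\fu\in\cS$ has shape~$\blam$, that $A$ is an addable node of~$\blam$ and
that $\ft\in\Std(\blam+A)$. By \eqref{E:factor} and~(a),
\[\psi_{\fu+A,\,\ft}\in\psi_{d(\fu)}^\star N_\blam\HH_{n+1}.\]
If $\blam>\bmu$ then $\psi_{d(\fu)}^\star N_\blam\subseteq J_\bmu\subseteq N$.
If not, then $\fu=\ft^\bmu$, so $\psi_{d(\fu)}=1$ and $N_\blam=N$. Therefore
$\HH_{n+1}[\cS^+]\subseteq N\HH_{n+1}$, and Lemma~\ref{L:rank} applies.
\end{proof}

\subsection{Graded induction of Specht modules}
It remains to read off the filtration.

\begin{proof}[Proof of Main Theorem]
The tensor product is right exact, so \eqref{E:Specht} and
Proposition~\ref{P:key}(b) give an isomorphism of graded $\HH_{n+1}$-modules
\[\Ind S^\bmu\langle\deg\ft^\bmu\rangle\cong N_\bmu\HH_{n+1}/J_\bmu\HH_{n+1}
  =\HH_{n+1}[\cN_\bmu^+]\big/\HH_{n+1}[\cJ_\bmu^+].\]
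The right-hand side has a basis consisting of the classes of the elements
$\psi_{\ft^\bmu+A,\,\ft}$, where $A$ is an addable node of~$\bmu$ and
$\ft\in\Std(\bmu+A)$. By~\eqref{E:commute}, the projection of $\Ind S^\bmu$
onto $\iInd S^\bmu$ corresponds to left multiplication by $\eps_{n+1}(i)$.
By~\eqref{E:factor}, this fixes $\psi_{\ft^\bmu+A,\,\ft}$ if $\res A=i$ and
kills it otherwise. Put $\fu_k=\ft^\bmu+A_k$. We have identified
$\iInd S^\bmu\langle\deg\ft^\bmu\rangle$ with the submodule $V$ that has as a
basis the classes of
\[\psi_{\fu_k\ft},\qquad 1\le k\le z,\quad\ft\in\Std(\balpha_k).\]

Let $V_j$ be the span of those with $k\le j$. For $\ft\in\Std(\balpha_j)$ and
$h\in\HH_{n+1}$, consider
\[g=\psi_{\fu_j\ft}h-\sum_{\fv\in\Std(\balpha_j)}r_{\ft\fv}(h)\psi_{\fu_j\fv}.\]
The class of $g$ lies in~$V$. By~\eqref{E:cell}, the expansion of $g$ in the
cellular basis involves only shapes that strictly dominate~$\balpha_j$.
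Passing to the quotient simply deletes some of these basis elements, so the
class of $g$ lies in $V_{j-1}$. Hence each $V_j$ is a graded submodule, and
$\psi_\ft\mapsto\psi_{\fu_j\ft}+V_{j-1}$ defines an isomorphism
\[S^{\balpha_j}\langle\deg\fu_j\rangle\cong V_j/V_{j-1}.\]
Finally, $\deg\fu_j=\deg\ft^\bmu+d_{A_j}(\bmu)$ by~\eqref{E:deg}, so the
modules $M_j=V_j\langle-\deg\ft^\bmu\rangle$ form the required filtration.
\end{proof}

Applying $\star$ to Proposition~\ref{P:key} recovers the graded restriction
rule of Brundan, Kleshchev and Wang~\cite[Theorem~4.11]{BKW}, which was proved
over integral domains by Mathas~\cite{M:Res}.

\begin{Cor}
Suppose that $\blam\in\Parts_{n+1}$ and $i\in I$. List the removable $i$-nodes
$C_1,\dots,C_z$ of~$\blam$ from bottom to top. Then the graded $\HH_n$-module
$S^\blam\eps_{n+1}(i)$ has a filtration
$0=W_0\subset W_1\subset\dots\subset W_z=S^\blam\eps_{n+1}(i)$ with
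$W_j/W_{j-1}\cong S^{\blam-C_j}\langle d_{C_j}(\blam-C_j)\rangle$.
\end{Cor}

\begin{proof}
Let $W_j$ be the span of the $\psi_{\ft+C_k}$ with $k\le j$ and
$\ft\in\Std(\blam-C_k)$, so that $W_z=S^\blam\eps_{n+1}(i)$. Fix $C=C_j$ and
put $\bmu=\blam-C$ and $Y=\HH_{n+1}J_\bmu$. By Proposition~\ref{P:key}, $Y$ is
spanned by the $\psi_{\fs\fw}$ with $\fw\in\cJ_\bmu^+$, and
$x_{\bmu,C}^\star\in gm_\bmu+Y$ for some $g\in\HH_{n+1}$. Hence
$\psi_{\ft^\blam,\,\ft+C}\equiv g\psi_{\ft^\bmu\ft}$ modulo~$Y$ for every
$\ft\in\Std(\bmu)$. For $h\in\HH_n$ it follows that
\[\psi_{\ft^\blam,\,\ft+C}\,h\equiv
  \sum_{\fv\in\Std(\bmu)}r_{\ft\fv}(h)\psi_{\ft^\blam,\,\fv+C}\pmod Y.\]
Compare the coefficients of the $\psi_{\ft^\blam\fw}$ on the two sides. We find
that, in $S^\blam$, the element
$\psi_{\ft+C}h-\sum_\fv r_{\ft\fv}(h)\psi_{\fv+C}$ involves only tableaux in
which $n+1$ lies strictly below~$C$. It also lies in $W_z$,
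by~\eqref{E:commute}, so it lies in $W_{j-1}$. The result follows
from~\eqref{E:deg}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S.~Ariki and K.~Koike, \emph{A Hecke algebra of
$(\Z/r\Z)\wr\Sym_n$ and construction of its irreducible representations},
Adv. Math. \textbf{106} (1994), 216--243.

\bibitem{BCHM} C.~Bowman, A.~Cox, A.~Hazi and D.~Michailidis, \emph{Path
combinatorics and light leaves for quiver Hecke algebras}, arXiv:2009.01705.

\bibitem{BEG} C.~Bowman, J.~Enyang and F.~M. Goodman, \emph{The cellular
second fundamental theorem of invariant theory for classical groups},
arXiv:1610.09009.

\bibitem{BK} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke
algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009),
451--484.

\bibitem{BKW} J.~Brundan, A.~Kleshchev and W.~Wang, \emph{Graded Specht
modules}, J. Reine Angew. Math. \textbf{655} (2011), 61--87.

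\bibitem{EG} J.~Enyang and F.~M. Goodman, \emph{Cellular bases for algebras
with a Jones basic construction}, arXiv:1106.5339.

\bibitem{EM} A.~Evseev and A.~Mathas, \emph{Content systems and deformations
of cyclotomic KLR algebras of type $A$ and $C$}, arXiv:2209.00134.

\bibitem{GKT} F.~M. Goodman, R.~Kilgore and N.~Teff, \emph{A cell filtration
of the restriction of a cell module}, arXiv:1504.02136.

\bibitem{HM:Cell} J.~Hu and A.~Mathas, \emph{Graded cellular bases for the
cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math.
\textbf{225} (2010), 598--642.

\bibitem{HM:Ind} J.~Hu and A.~Mathas, \emph{Graded induction for Specht
modules}, Int. Math. Res. Not. IMRN (2012), 1230--1263; arXiv:1008.1462.

\bibitem{KL} M.~Khovanov and A.~D. Lauda, \emph{A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory \textbf{13} (2009),
309--347.

\bibitem{Kl} A.~Kleshchev, \emph{Linear and projective representations of
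symmetric groups}, Cambridge Tracts in Mathematics 163, Cambridge University
Press, 2005.

\bibitem{Li} G.~Li, \emph{Integral basis theorem of cyclotomic
Khovanov--Lauda--Rouquier algebras of type $A$}, arXiv:1412.3747.

\bibitem{M:Ind} A.~Mathas, \emph{A Specht filtration of an induced Specht
module}, J. Algebra \textbf{322} (2009), 893--902.

\bibitem{M:Res} A.~Mathas, \emph{Restricting Specht modules of cyclotomic
Hecke algebras}, arXiv:1610.09729.

\bibitem{Rou} R.~Rouquier, \emph{$2$-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{RH} S.~Ryom-Hansen, \emph{Grading the translation functors in type
$A$}, J. Algebra \textbf{274} (2004), 138--163.

\bibitem{St} R.~P. Stanley, \emph{Differential posets}, J. Amer. Math. Soc.
\textbf{1} (1988), 919--961.

\end{thebibliography}

\end{document}
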